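\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of interior concentration]{A short proof of interior concentration\\ for the fractional Schr\"odinger equation\\ in a bounded domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\R^n$ be a bounded smooth domain and let $p>1$ be subcritical.
D\'avila, del Pino, Dipierro and Valdinoci proved that, for small $\eps$, the equation
$$\eps^{2s}(-\Delta)^sU+U=U^p\quad\mbox{in }\Omega$$
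has a solution that vanishes outside $\Omega$ and differs by $O(\eps^{n+2s})$ from a
rescaled ground state centered well inside the domain. We give a short proof, by showing
that the least energy solutions have this property. No Lyapunov--Schmidt reduction,
weighted norms or pointwise estimates on the Green function of the domain are needed.
\end{abstract}

\maketitle

\section{Introduction}

Fix $s\in(0,1)$, an integer $n>2s$, an exponent $p\in\left(1,\frac{n+2s}{n-2s}\right)$
and a bounded smooth domain $\Omega\subset\R^n$. This note deals with the behavior, as
$\eps\searrow0$, of the problem
\begin{equation}\label{EQ}
\begin{cases}
\eps^{2s}(-\Delta)^sU+U=U^p & \mbox{in }\Omega,\\
U=0 & \mbox{in }\R^n\setminus\Omega.
\end{cases}
\end{equation}
Here $(-\Delta)^s$ is the operator with Fourier symbol $|k|^{2s}$; its basic theory,
including the Sobolev embeddings used below, can be found in \cite{guide}.

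The limit profile is the ground state $w$, namely the positive radial solution of least
energy of
\begin{equation}\label{EQw}
(-\Delta)^sw+w=w^p,\qquad w\in H^s(\R^n).
\end{equation}
By \cite[Proposition 3.1]{FLS}, there are $\alpha,\beta>0$ such that
\begin{equation}\label{decay}
\alpha(1+|x|)^{-(n+2s)}\le w(x)\le\beta(1+|x|)^{-(n+2s)}.
\end{equation}
Set $w_\xi:=w(\cdot-\xi)$ and $\Omega_\eps:=\eps^{-1}\Omega$. Let $\Gamma$ be the
fundamental solution of $(-\Delta)^s+1$, and let $G_\eps$ be the Green function of this
operator in $\Omega_\eps$ with zero exterior datum. The position of the peak is governed by
\begin{equation}\label{defH}
\cH_\eps(\xi):=\int_{\Omega_\eps}\int_{\Omega_\eps}
\big(\Gamma(x-y)-G_\eps(x,y)\big)\,w_\xi^p(x)\,w_\xi^p(y)\,dx\,dy.
\end{equation}
To keep track of the constants, we denote by $r_\Omega$ the inradius of $\Omega$ and we
fix $\theta>0$ such that
\begin{equation}\label{density}
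|B_r(x)\setminus\Omega|\ge\theta r^n\qquad\mbox{for all $x\in\R^n\setminus\Omega$ and $r>0$.}
\end{equation}
Such a $\theta$ exists because $\Omega$ is bounded and smooth. By scaling, the same
$\theta$ works for every $\Omega_\eps$.

\medskip
We prove the theorem of D\'avila, del Pino, Dipierro and Valdinoci
\cite[Theorem 1.1]{DDDV} in the following form.

\begin{thm}\label{TH}
For all small $\eps>0$, problem \eqref{EQ} has a solution $U_\eps$, positive in $\Omega$,
such that, for some $\tilde\xi_\eps\in\Omega$,
\begin{equation}\label{main}
\dist(\tilde\xi_\eps,\partial\Omega)\ge c_\star\qquad\mbox{and}\qquad
\sup_{x\in\R^n}\left|U_\eps(x)-w\left(\frac{x-\tilde\xi_\eps}{\eps}\right)\right|
\le C_\star\,\eps^{n+2s}.
\end{equation}
The constants are $c_\star=c_0\,\theta^{1/(n+4s)}r_\Omega$ and
$C_\star=C_0\,c_\star^{-(n+2s)}$, where $c_0,C_0>0$ depend only on $n$, $s$ and $p$.

Moreover, $\cH_\eps$ attains its minimum in $\Omega_\eps$, and
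$\xi_\eps:=\tilde\xi_\eps/\eps$ satisfies
\begin{equation}\label{location}
\cH_\eps(\xi_\eps)=\min_{\Omega_\eps}\cH_\eps+o(\eps^{n+4s}).
\end{equation}
Any nonnegative least energy solution of \eqref{EQ} can be taken as $U_\eps$.
\end{thm}

In \cite{DDDV} the remainder in \eqref{location} is stated as $O(\eps^{n+4s})$, and the
constants in \eqref{main} are said to be independent of $\Omega$ as well as of $\eps$.
Some dependence on $\Omega$ is, however, unavoidable. Indeed, necessarily
$c_\star\le r_\Omega$, and evaluating \eqref{main} at a boundary point nearest to
$\tilde\xi_\eps$ gives $C_\star\ge\alpha\, r_\Omega^{-(n+2s)}$. For this reason we have
made the dependence explicit.

\medskip
Let us describe the argument. After the scaling $u(x):=U(\eps x)$, the nonnegative
solutions of \eqref{EQ} are the nonnegative critical points of
$$I(u):=\frac12\|u\|^2-\frac1{p+1}\int_{\R^n}|u|^{p+1},\qquad\mbox{where }\
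\|u\|^2:=\int_{\R^n}\Big(|(-\Delta)^{s/2}u|^2+u^2\Big),$$
in the space $H^s_0(\Omega_\eps)$ of the functions of $H^s(\R^n)$ that vanish a.e.\
outside $\Omega_\eps$. A least energy solution $u_\eps$ exists by direct minimization, so
we only have to estimate it. The relevant quantity is
\begin{equation}\label{defE}
\cE_\eps(\xi):=\min_{v\in H^s_0(\Omega_\eps)}\|w_\xi-v\|^2.
\end{equation}
A truncation of $w_\xi$ shows that $\cE_\eps(\xi)$ is comparable to $(1+d)^{-(n+4s)}$,
where $d$ is the distance from $\xi$ to the complement of $\Omega_\eps$.

By compactness, $u_\eps$ is close to some $w_{\xi_\eps}$. One linear estimate in $L^\infty$
then bounds $|u_\eps-w_{\xi_\eps}|$ by $Cd^{-(n+2s)}$, which is the size of $w_{\xi_\eps}$
outside $\Omega_\eps$. The main point is that the square of this bound is much smaller than
$d^{-(n+4s)}$. Hence the nonlinear term is negligible when $I(u_\eps)$ is expanded to second
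order, and we obtain
$$\cE_\eps(\xi_\eps)\le\|u_\eps-w_{\xi_\eps}\|^2=(2+o(1))\big(I(u_\eps)-I(w)\big)
\le(1+o(1))\inf_{\Omega_\eps}\cE_\eps,$$
the last step being a consequence of the minimality of $u_\eps$. This forces $d$ to be of
order $1/\eps$, and the theorem follows.

\bigskip
When $s=1$, Ni and Wei \cite{NW} proved that least energy solutions concentrate at points
of maximal distance from the boundary, and del Pino and Felmer \cite{DF} later found a
shorter proof. The plan of locating the peak by matching two bounds on the least energy is
taken from these works, and the use of the projected ground state as a competitor is from
\cite{NW}. The comparison of an energy excess with the squared distance from the family of
optimizers goes back to Bianchi and Egnell \cite{BE}. Lemma \ref{compact} is an instance of
the concentration--compactness principle of Lions \cite{Lions}, for which we include a
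direct proof.

\medskip
When $s<1$, the proof in \cite{DDDV} combines barrier estimates for $\Gamma-G_\eps$ with a
Lyapunov--Schmidt reduction in weighted spaces, of the kind developed in \cite{DDW} for
problems in $\R^n$. The functional $\cH_\eps$ and the exponent $n+4s$ were found in
\cite{DDDV}, and our Lemma \ref{linear} is an unweighted version of the a priori estimates
in \cite{DDDV,DDW}. The extensions to mixed operators \cite{DSVZ} and to several peaks
\cite{MW} also proceed by reduction, and we know of no earlier proof of Theorem \ref{TH}
that avoids it. For the concentration of minimizers in $\R^n$ in the presence of a
potential, see \cite{FMV}. Like \cite{DDDV}, we rely on the uniqueness and nondegeneracy
of $w$, due to Frank, Lenzmann and Silvestre \cite{FLS}. No result of \cite{DDDV} is used.

\bigskip
Section \ref{S:known} lists the facts about $w$ and $\Gamma$ that we quote. In Section
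\ref{S:lead} we estimate $\cE_\eps$ and $\cH_\eps$, and Section \ref{S:lin} contains the
linear theory. The least energy solutions are studied in Section \ref{S:energy}, and
Theorem \ref{TH} is deduced in Section \ref{S:end}.

\section{The ground state $w$ and the fundamental solution $\Gamma$}\label{S:known}

We write $\|\cdot\|_r$ for the norm of $L^r=L^r(\R^n)$, and integrals without a domain are
over $\R^n$. The letters $c$ and $C$ denote positive constants depending only on $n$, $s$
and $p$, while $o(1)$ refers to $\eps\to0$ with $\Omega$ fixed. The norm $\|\cdot\|$ of
$H^s=H^s(\R^n)$ comes from the scalar product
\begin{equation}\label{scalar}
\langle u,v\rangle=c_{n,s}\iint\frac{(u(x)-u(y))(v(x)-v(y))}{|x-y|^{n+2s}}\,dx\,dy+\int uv,
\end{equation}
with $c_{n,s}>0$. We shall use the conjugate exponents
$$q:=\frac{p+1}{p-1}\qquad\mbox{and}\qquad q':=\frac{p+1}2.$$
The assumption $p<\frac{n+2s}{n-2s}$ means exactly that $\frac1q<\frac{2s}n$.

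Besides \eqref{decay}, we take the following results from \cite{FLS}.

\begin{enumerate}
\item[(A)] (\cite[Lemma C.1]{FLS}.) We have $\Gamma(x)\ge c(1+|x|)^{-(n+2s)}$,
$\int\Gamma=1$, and $\Gamma\in L^t$ whenever $1-\frac{2s}n<\frac1t\le1$. In particular,
$\Gamma\in L^{q'}$.

\item[(B)] (\cite[Proposition 3.1 and Theorem 4]{FLS}.) The function $w$ is smooth and
belongs to $H^{2s+1}(\R^n)$. The infimum
$$S:=\inf_{v\in H^s\setminus\{0\}}\frac{\|v\|^2}{\|v\|_{p+1}^2}>0$$
is attained, and the nonnegative minimizers are the positive multiples of the
functions~$w_\xi$. (Uniqueness is stated in \cite{FLS} for the nonnegative solutions of
\eqref{EQw} of Morse index one, and every nonnegative minimizer is a multiple of such a
solution.)

\item[(C)] (\cite[Theorem 3]{FLS}.) The kernel of $(-\Delta)^s+1-pw^{p-1}$ in $L^2$ is
spanned by the functions $Z_i:=\partial_iw$, $i=1,\dots,n$.
\end{enumerate}

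If $f$ belongs to $L^2$ or to $L^{(p+1)/p}$, then $\Gamma*f\in H^s$ and
$\langle\Gamma*f,v\rangle=\int fv$ for all $v\in H^s$. The choice $v=\Gamma*f$ gives,
respectively,
\begin{equation}\label{dual}
\|\Gamma*f\|\le\|f\|_2\qquad\mbox{and}\qquad S\,\|\Gamma*f\|_{p+1}\le\|f\|_{(p+1)/p}.
\end{equation}
Equation \eqref{EQw} reads $w=\Gamma*w^p$. Thus, by (A) and (B),
\begin{equation}\label{idw}
\int w=\int w^p\qquad\mbox{and}\qquad\|w\|^2=\|w\|_{p+1}^{p+1}=S^q.
\end{equation}

\section{Estimates on the leading term of the energy}\label{S:lead}

Let $P$ be the orthogonal projection of $H^s$ onto $H^s_0(\Omega_\eps)$. Then
$\cE_\eps(\xi)=\|w_\xi-Pw_\xi\|^2$, and $P(\Gamma*f)$ is the weak solution in
$H^s_0(\Omega_\eps)$ of $(-\Delta)^su+u=f$ in $\Omega_\eps$. For $\xi\in\R^n$ we set
$$d(\xi):=\dist(\xi,\R^n\setminus\Omega_\eps)\qquad\mbox{and}\qquad
m(\xi):=\beta\,(1+d(\xi))^{-(n+2s)}.$$
By \eqref{decay}, we have $w_\xi\le m(\xi)$ outside $\Omega_\eps$.

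Given $v\in H^s$ and a number $m\ge0$, we can split $v=\min\{v,m\}+(v-m)_+$. Both terms
belong to $H^s$ and are nondecreasing functions of $v$. So the double integral in
\eqref{scalar} is nonnegative for this pair, and
\begin{equation}\label{trunc}
\big\langle\min\{v,m\},(v-m)_+\big\rangle\ge\int m\,(v-m)_+\ge0.
\end{equation}
This inequality gives both the usual maximum principle and the sharp upper bound on
$\cE_\eps$.

\begin{lem}\label{MP}
If $v\in H^s$ is nonnegative, then
$0\le v-Pv\le\|v\|_{L^\infty(\R^n\setminus\Omega_\eps)}$ a.e.\ in $\R^n$.
\end{lem}

\begin{proof}
Suppose that $h\in H^s$ is orthogonal to $H^s_0(\Omega_\eps)$ and that $h\le m$ outside
$\Omega_\eps$, with $m\in[0,\infty)$. Then $(h-m)_+\in H^s_0(\Omega_\eps)$, and
\eqref{trunc} gives $0=\langle h,(h-m)_+\rangle\ge\|(h-m)_+\|^2$. Hence $h\le m$ in
$\R^n$. It suffices to apply this to $h=\pm(v-Pv)$, which equals $\pm v$ outside
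$\Omega_\eps$.
\end{proof}

\begin{pro}\label{proE}
For every $\xi\in\R^n$,
$$\frac{c\,\theta}{(1+d(\xi))^{n+4s}}\le\int_{\R^n\setminus\Omega_\eps}w_\xi^2
\le\cE_\eps(\xi)\le\frac{C}{(1+d(\xi))^{n+4s}}.$$
\end{pro}

\begin{proof}
Let $r:=1+d(\xi)$ and let $x$ be a point of $\R^n\setminus\Omega_\eps$ nearest to $\xi$. By
\eqref{density}, the set $B_r(x)\setminus\Omega_\eps$ has measure at least $\theta r^n$,
and on this set $w_\xi\ge\alpha(2r)^{-(n+2s)}$. This proves the first inequality. The
second one holds because the competitors in \eqref{defE} vanish outside $\Omega_\eps$.

For the third one, let $m:=m(\xi)$ and $h:=\min\{w_\xi,m\}$. The function
$w_\xi-h=(w_\xi-m)_+$ belongs to $H^s_0(\Omega_\eps)$, and
$\langle w_\xi,h\rangle=\int w_\xi^ph\le m\int w_\xi$ by \eqref{idw}. Using \eqref{trunc},
we find
$$\cE_\eps(\xi)\le\|h\|^2=\langle w_\xi,h\rangle-\langle(w_\xi-m)_+,h\rangle
\le m\int w_\xi-m\int(w_\xi-m)_+=m\int h.$$
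Since $m=\beta r^{-(n+2s)}$ and
$\int h\le m|B_r|+\int_{\R^n\setminus B_r}w\le Cr^{-2s}$, the proof is complete.
\end{proof}

The next lemma is needed only for \eqref{location}.

\begin{lem}\label{lemH}
Let $\eps\le1$. The function $\cH_\eps$ is continuous and, for every $\xi\in\Omega_\eps$,
\begin{equation}\label{HE}
\cH_\eps(\xi)\ge\frac{\kappa}{(1+d(\xi))^{n+4s}}\qquad\mbox{and}\qquad
\left|\sqrt{\frac{\cH_\eps(\xi)}{\cE_\eps(\xi)}}-1\right|\le m(\xi)^{p-1},
\end{equation}
where $\kappa>0$ depends only on $n$, $s$, $p$ and $\Omega$.
\end{lem}

\begin{proof}
Let $f:=w_\xi^p\chi_{\Omega_\eps}$ and $v:=\Gamma*f$. Since
$Pv=\int_{\Omega_\eps}G_\eps(\cdot,y)f(y)\,dy$, definition \eqref{defH} becomes
$$\cH_\eps(\xi)=\int f\,(v-Pv)=\langle v,v-Pv\rangle=\|v-Pv\|^2.$$
As $f\in L^2$ depends continuously on $\xi$, continuity follows from \eqref{dual}. By
\eqref{dual} and Proposition~\ref{proE},
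$$\left|\sqrt{\cH_\eps(\xi)}-\sqrt{\cE_\eps(\xi)}\right|\le\|w_\xi-v\|
\le\|w_\xi^p\|_{L^2(\R^n\setminus\Omega_\eps)}\le m(\xi)^{p-1}\sqrt{\cE_\eps(\xi)},$$
which is the second inequality in \eqref{HE}.

Since $\Omega$ is smooth, $|B_1(\xi)\cap\Omega_\eps|\ge\theta'$ for some $\theta'>0$
depending only on $\Omega$. Restricting the convolution to this set and using (A) and
\eqref{decay}, we get $v\ge c\,\theta'w_\xi$. Hence
$$\cH_\eps(\xi)\ge\int_{\R^n\setminus\Omega_\eps}v^2
\ge(c\,\theta')^2\int_{\R^n\setminus\Omega_\eps}w_\xi^2,$$
and Proposition \ref{proE} gives the first inequality in \eqref{HE}.
\end{proof}

\section{Regularity and linear theory}\label{S:lin}

The two lemmata of this section do not involve the domain. The first is a standard
bootstrap.

\begin{lem}\label{boot}
Let $W\in L^q$, and let $z\in L^a$ for some $a\in[q',\infty]$. If $|z|\le\Gamma*|Wz|$,
then $z\in L^1\cap L^\infty$.
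\end{lem}

\begin{proof}
By (A) and the inequalities of H\"older and Young, $z\in L^b$ for every $b\in[1,\infty]$
such that
$$\frac1a-\left(\frac{2s}n-\frac1q\right)<\frac1b\le\frac1a+\frac1q.$$
Since $\frac{2s}n>\frac1q$, this allows us to move $1/a$ by a fixed amount in either
direction within $[0,1/q']$. In finitely many steps we obtain $z\in L^\infty$ and
$z\in L^{q'}$. A last step, with $a=q'$, gives $z\in L^1$.
\end{proof}

We now set
$$V:=pw^{p-1}\in L^q\cap L^\infty\qquad\mbox{and}\qquad K\psi:=\Gamma*(V\psi).$$
Differentiating $w=\Gamma*w^p$ gives $Z_i=KZ_i$. Since $Z_i\in H^{2s}(\R^n)\subset L^{p+1}$,
Lemma \ref{boot} shows that $Z_i\in L^1$.

\begin{lem}\label{linear}
If $\psi\in L^\infty$ and $\int\psi Z_i=0$ for $i=1,\dots,n$, then
$\|\psi\|_\infty\le C\|\psi-K\psi\|_\infty$.
\end{lem}

\begin{proof}
The operator $K$ is compact on $L^\infty$. Indeed, if $\Gamma$ and $V$ are replaced by
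functions in $C^\infty_c(\R^n)$, this follows from the Arzel\`a--Ascoli theorem. The bound
$\|K\psi\|_\infty\le\|\Gamma\|_{q'}\|V\|_q\|\psi\|_\infty$ shows that $K$ is a limit in
norm of such operators.

If the claim fails, there are functions $\psi_j$ with $\|\psi_j\|_\infty=1$,
$\int\psi_jZ_i=0$ and $\|\psi_j-K\psi_j\|_\infty\to0$. Along a subsequence, $K\psi_j$, and
hence $\psi_j$, converges in $L^\infty$. The limit $\psi$ satisfies $\psi=K\psi$,
$\|\psi\|_\infty=1$ and $\int\psi Z_i=0$ for all $i$. By Lemma \ref{boot} we have
$\psi\in L^2$, so, by (C), $\psi$ is a linear combination of the $Z_i$. Being orthogonal to
them, it vanishes, which is a contradiction.
\end{proof}

\section{Least energy solutions and energy expansion}\label{S:energy}

The embedding of $H^s_0(\Omega_\eps)$ in $L^{p+1}$ is compact, and replacing $v$ by $|v|$
does not increase $\|v\|$. Therefore
$$S_\eps:=\inf_{v\in H^s_0(\Omega_\eps)\setminus\{0\}}\frac{\|v\|^2}{\|v\|_{p+1}^2}\ge S$$
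has a nonnegative minimizer. Let $u_\eps$ be any such minimizer, normalized by
$\|u_\eps\|_{p+1}^{p-1}=S_\eps$. These are the nonnegative least energy solutions of
$(-\Delta)^su+u=u^p$ in $H^s_0(\Omega_\eps)$, and they satisfy
\begin{equation}\label{idu}
u_\eps=P(\Gamma*u_\eps^p)\qquad\mbox{and}\qquad
\|u_\eps\|^2=\|u_\eps\|_{p+1}^{p+1}=S_\eps^q.
\end{equation}
By Lemma \ref{MP},
\begin{equation}\label{sub}
0\le u_\eps\le\Gamma*u_\eps^p\qquad\mbox{in }\R^n.
\end{equation}
Thus Lemma \ref{boot}, with $W=u_\eps^{p-1}$ and $a=p+1$, shows that $u_\eps$ is bounded.
We do not need this bound to be uniform in $\eps$.

Taking for $\xi$ the center of a largest ball in $\Omega_\eps$, we see from Proposition
\ref{proE} that
\begin{equation}\label{small}
e_\eps:=\inf_{\Omega_\eps}\cE_\eps\le C\,(\eps/r_\Omega)^{n+4s}.
\end{equation}
This quantity controls the least energy from above:

\begin{lem}\label{upper}
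We have $S_\eps\to S$ and $I(u_\eps)\le I(w)+\left(\frac12+o(1)\right)e_\eps$.
\end{lem}

\begin{proof}
Let $\xi$ be such that $\cE_\eps(\xi)<S^q$, and let $v:=Pw_\xi$. By \eqref{idw} and
H\"older's inequality,
$$S^q-\cE_\eps(\xi)=\|v\|^2=\langle w_\xi,v\rangle=\int w_\xi^pv
\le\|w\|_{p+1}^p\|v\|_{p+1}=S^{(q+1)/2}\|v\|_{p+1}.$$
Hence $S_\eps\le\|v\|^2/\|v\|_{p+1}^2\le S^{q+1}/(S^q-\cE_\eps(\xi))$. Taking the infimum
over $\xi$, we get
$$S^q\le S_\eps^q\le S^q\,(1-S^{-q}e_\eps)^{-q}=S^q+q\,e_\eps+O(e_\eps^2).$$
This proves the lemma, since $I(u_\eps)=S_\eps^q/(2q)$ and $I(w)=S^q/(2q)$.
\end{proof}

Next we choose the concentration point.

\begin{lem}\label{compact}
There are points $\xi_\eps\in\R^n$ such that $\phi_\eps:=u_\eps(\cdot+\xi_\eps)-w$ satisfies
$$\|\phi_\eps\|\to0\qquad\mbox{and}\qquad\int\phi_\eps Z_i=0\quad\mbox{for }i=1,\dots,n.$$
\end{lem}

\begin{proof}
By \eqref{sub}, we have $0<\|u_\eps\|_\infty\le\|u_\eps\|_\infty\|\Gamma*u_\eps^{p-1}\|_\infty$.
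So some translate $v_\eps$ of $u_\eps$ satisfies $(\Gamma*v_\eps^{p-1})(0)\ge1/2$. Since
$\|v_\eps\|^2\to S^q$, every sequence $\eps\to0$ has a subsequence along which $v_\eps$
converges to some $v$, weakly in $H^s$ and a.e. Then $v_\eps^{p-1}\rightharpoonup v^{p-1}$
in $L^q$ and $v_\eps^p\rightharpoonup v^p$ in $L^{(p+1)/p}$, because these sequences are
bounded and converge a.e. Passing to the limit, also in \eqref{sub}, we find
$$(\Gamma*v^{p-1})(0)\ge\frac12\qquad\mbox{and}\qquad0\le v\le\Gamma*v^p.$$
Thus $v\not\equiv0$ and, by \eqref{dual}, $S\|v\|_{p+1}\le\|v\|_{p+1}^p$. It follows that
$$\|v\|^2\ge S\|v\|_{p+1}^2\ge S^{1+\frac2{p-1}}=S^q=\lim\|v_\eps\|^2\ge\|v\|^2.$$
So equality holds throughout. Hence $v_\eps\to v$ strongly in $H^s$, and $v$ is a translate
of $w$ by (B) and \eqref{idw}. As the sequence was arbitrary, there are points $y_\eps$
with $\|u_\eps-w_{y_\eps}\|\to0$.

The function $\xi\mapsto\int u_\eps w_\xi$ is smooth and positive, and it vanishes at
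infinity. Let $\xi_\eps$ be a maximum point. The gradient vanishes there and $\int wZ_i=0$,
so $\int\phi_\eps Z_i=0$. Moreover $\xi_\eps$ minimizes $\|u_\eps-w_\xi\|_2$, and therefore
$\|w_{\xi_\eps}-w_{y_\eps}\|_2\le2\|u_\eps-w_{y_\eps}\|_2\to0$. The continuous function
$y\mapsto\|w_y-w\|_2$ vanishes only at the origin and has a positive limit at infinity.
Hence $\xi_\eps-y_\eps\to0$, which gives $\|\phi_\eps\|\to0$.
\end{proof}

Let $d_\eps:=d(\xi_\eps)$. Since $u_\eps$ is a competitor in \eqref{defE}, Proposition
\ref{proE} gives
\begin{equation}\label{lower}
c\,\theta\,(1+d_\eps)^{-(n+4s)}\le\cE_\eps(\xi_\eps)\le\|\phi_\eps\|^2.
\end{equation}
In particular $d_\eps\to\infty$. So, for small $\eps$, we have $\xi_\eps\in\Omega_\eps$ and
$d_\eps=\dist(\xi_\eps,\partial\Omega_\eps)$. In the next two proofs we translate
$\Omega_\eps$ so that $\xi_\eps=0$. Then $u_\eps=w+\phi_\eps$ and
$B_{d_\eps}\subseteq\Omega_\eps$.

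\begin{pro}\label{uniform}
For small $\eps$, we have $\|\phi_\eps\|_\infty\le C(1+d_\eps)^{-(n+2s)}$.
\end{pro}

\begin{proof}
We write
$$u_\eps^p-w^p=V_\eps\phi_\eps,\qquad\mbox{with}\quad
V_\eps:=p\int_0^1\big((1-t)w+tu_\eps\big)^{p-1}\,dt.$$
The map $g\mapsto|g|^{p-1}$ is continuous from $L^{p+1}$ to $L^q$, and $u_\eps\to w$ in
$L^{p+1}$. Hence $V_\eps\to V$ in $L^q$. The function $v:=\Gamma*u_\eps^p$ therefore
satisfies
\begin{equation}\label{split}
v=w+K\phi_\eps+\rho_\eps,\qquad\mbox{where}\quad
\|\rho_\eps\|_\infty\le\|\Gamma\|_{q'}\|V_\eps-V\|_q\|\phi_\eps\|_\infty
=o(1)\|\phi_\eps\|_\infty.
\end{equation}
We have $|K\phi_\eps|\le\|\phi_\eps\|_\infty\,\Gamma*V$, and $\Gamma*V$ vanishes at
infinity, since $\Gamma\in L^{q'}$ and $V\in L^q$. As $d_\eps\to\infty$, we deduce that
$v\le m(\xi_\eps)+o(1)\|\phi_\eps\|_\infty$ outside $\Omega_\eps$. Since $u_\eps=Pv$ by
\eqref{idu}, Lemma \ref{MP} yields
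$$\|v-u_\eps\|_\infty\le m(\xi_\eps)+o(1)\|\phi_\eps\|_\infty.$$
By \eqref{split}, $\phi_\eps-K\phi_\eps=\rho_\eps-(v-u_\eps)$. So Lemma \ref{linear} gives
$\|\phi_\eps\|_\infty\le Cm(\xi_\eps)+o(1)\|\phi_\eps\|_\infty$. The last term is finite,
and can be absorbed into the left hand side.
\end{proof}

\begin{pro}\label{expansion}
We have $I(u_\eps)=I(w)+\left(\frac12+o(1)\right)\|\phi_\eps\|^2$.
\end{pro}

\begin{proof}
Since $\langle w,\phi_\eps\rangle=\int w^p\phi_\eps$, we can write
$I(u_\eps)=I(w)+\frac12\|\phi_\eps\|^2-R_\eps$, where, by Taylor's formula,
$$0\le R_\eps:=\int\left(\frac{u_\eps^{p+1}-w^{p+1}}{p+1}-w^p\phi_\eps\right)
\le\frac p2\int(w+|\phi_\eps|)^{p-1}\phi_\eps^2.$$
We split the last integral at $|x|=\sqrt{d_\eps}$. In the outer region, $w+|\phi_\eps|$
tends to zero uniformly, by \eqref{decay} and Proposition \ref{uniform}. So this region
contributes $o(1)\|\phi_\eps\|^2$. By Proposition \ref{uniform} and \eqref{lower}, the inner
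region contributes at most
\[
Cd_\eps^{n/2}\|\phi_\eps\|_\infty^2\le Cd_\eps^{-n/2}(1+d_\eps)^{-(n+4s)}
\le C\theta^{-1}d_\eps^{-n/2}\|\phi_\eps\|^2=o(1)\|\phi_\eps\|^2.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{TH}}\label{S:end}

Let $U_\eps(x):=u_\eps(x/\eps)$ and $\tilde\xi_\eps:=\eps\xi_\eps$. Then $U_\eps$ is a
bounded, nonnegative and nontrivial weak solution of \eqref{EQ}. It is also a pointwise
solution, by linear regularity theory: a weak solution of $(-\Delta)^sU=g\in L^\infty(\Omega)$
that vanishes outside $\Omega$ belongs to $C^s(\R^n)$, and it belongs to
$C^{2s+\gamma}_{\rm loc}(\Omega)$ for some $\gamma>0$ when $g$ is H\"older continuous
\cite[Proposition 1.1 and Section 2]{RS}. If $U_\eps$ vanished at some $x\in\Omega$, the
equation would give $\int U_\eps(y)|x-y|^{-(n+2s)}\,dy=0$, which is impossible. So
$U_\eps>0$ in $\Omega$.

Combining \eqref{lower}, Proposition \ref{expansion}, Lemma \ref{upper} and \eqref{small},
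we obtain, for small $\eps$,
\begin{equation}\label{chain}
\frac{c\,\theta}{(1+d_\eps)^{n+4s}}\le\cE_\eps(\xi_\eps)\le\|\phi_\eps\|^2
\le(1+o(1))\,e_\eps\le C\left(\frac{\eps}{r_\Omega}\right)^{n+4s}.
\end{equation}
Since $d_\eps\ge1$, the two ends of \eqref{chain} give
$$\dist(\tilde\xi_\eps,\partial\Omega)=\eps d_\eps\ge c_0\,\theta^{1/(n+4s)}r_\Omega=c_\star.$$
Then Proposition \ref{uniform} gives $\|\phi_\eps\|_\infty\le C_0(\eps/c_\star)^{n+2s}$.
This proves \eqref{main}.

We turn to \eqref{location}. By \eqref{chain} and the second inequality in \eqref{HE},
$$\cH_\eps(\xi_\eps)\le(1+o(1))\,e_\eps=O(\eps^{n+4s}).$$
By the first inequality in \eqref{HE}, all the points of $\Omega_\eps$ at which
$\cH_\eps\le\cH_\eps(\xi_\eps)$ therefore lie in the compact set
$\{\xi:d(\xi)\ge\delta/\eps\}$, for some $\delta>0$ independent of $\eps$. Hence $\cH_\eps$
attains its minimum over $\Omega_\eps$ at a point $\zeta_\eps$ of this set. As
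$m(\zeta_\eps)\to0$, the second inequality in \eqref{HE} gives
$e_\eps\le\cE_\eps(\zeta_\eps)=(1+o(1))\,\cH_\eps(\zeta_\eps)$. We conclude that
$$\cH_\eps(\zeta_\eps)\le\cH_\eps(\xi_\eps)\le(1+o(1))\,\cH_\eps(\zeta_\eps).$$
Since $\cH_\eps(\zeta_\eps)=O(\eps^{n+4s})$, this proves \eqref{location}, and with it
Theorem \ref{TH}.\qed

\end{document}
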